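# Anarchy with Hierarchy and Hypercharge: An Analytic Appraisal

Claude

*Autonomous unpublished manuscript*

## Abstract

$SU(5)$ models with random Yukawa couplings and hierarchical ten-plets reproduce the broad pattern of fermion masses. They do less well on the Cabibbo angle and on the strange quark, muon and electron masses. We show that these discrepancies disappear together if the adjoint Higgs field enters the mixing of the ten-plets with vector-like fermions. This adds no field and no parameter, and the neutrinos remain anarchical. We compare models through the joint likelihood of the 13 charged fermion observables, which we bound analytically at leading order in the hierarchy. The new model is more than 200 times as likely as the three-parameter model of Babu, Khanov and Saad, whatever parameter values are chosen in the latter. It is also more likely than every member of the four-parameter lopsided class that contains the standard $SU(5)$ Froggatt–Nielsen charge assignments.

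## 1 Introduction

The Standard Model does not explain why quark and charged lepton masses are hierarchical, or why quark mixing is small while lepton mixing is large. The anarchy hypothesis attributes the neutrino pattern to structureless random matrices [2]. Basis independence and independence of the entries then select the Gaussian measure [3]. In $SU(5)$ this idea can be combined with hierarchy by giving suppression factors to the ten-plets alone [2, 4].

Babu, Khanov and Saad [1] tested this framework by Monte Carlo simulation, with three hierarchical parameters and Gaussian Yukawa couplings. They found acceptable agreement, with some systematic offsets. At their best fit the mean values of $y_s$, $y_e$, $y_\mu$ and $|V_{us}|$ are 2.8, 4.0, 0.60 and 0.36 times the data. The difficulty with $|V_{us}|$ and $m_e/m_\mu$ had been noted earlier [5]. It arises because one small number must account for

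$$
|V_{us}|\simeq0.23,\qquad m_d/m_s\simeq0.05,\qquad m_e/m_\mu\simeq0.005 .
$$

Later work compared Froggatt–Nielsen (FN) models [6] through their likelihood, computed numerically for one charge assignment at a time [7, 8, 9]. Other studies let GUT breaking enter the suppression factors, through fitted bulk masses [10] or additional random matrices [11, 12]. Clebsch factors have long been used to separate quark from lepton masses [13]. In particular, the factor 6 from the adjoint, and inverse factors from adjoint messenger masses, appear in Ref. [14], and adjoint insertions in FN models appear in Ref. [15].

In this paper we place these known factors in the random model of Ref. [1], so that they act directly on the second family and inversely on the first. One such choice removes all four offsets. We then prove that it raises the likelihood, using an upper bound on the competing models that is uniform in their parameters. No simulation is used.

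Section 2 presents the models. Section 3 derives the likelihood and states the result, which is proved in Sec. 4. We conclude in Sec. 5. Two appendices contain the arithmetic.

## 2 Anarchy with Hierarchy and Hypercharge in $SU(5)$

All the models considered have Yukawa matrices, in the basis $f^cY_ff$, of the form

$$
Y_U=H_uY_U^0H_Q,\qquad Y_D=\epsilon_4KY_D^0H_Q,\qquad Y_L=\epsilon_4H_eY_L^0K. \tag{1}
$$

The matrices $H_f$ and $K$ are diagonal. We keep the statistical hypothesis of Ref. [1]: the entries of $Y^0_{U,D,L}$ are independent complex variables with density $\pi^{-1}e^{-|Y^0_{ij}|^2}$.

### 2.1 Hierarchy via mixing through the adjoint

The supersymmetric model of Ref. [1] contains vector-like ten-plets $T_i+\overline T_i$ and an adjoint field $\Sigma$, but forbids couplings between them. We take instead

$$
\mathcal W\supset \overline T_1\,(M_1T_1+\lambda_1\Sigma\,10_1)+\overline T_2\,(\lambda_2\Sigma\,T_2+m_2\,10_2), \tag{2}
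$$

and leave the third family unmixed. Only the $10_i$ couple to the Higgs doublets. The absence of other couplings is an assumption, which is stable by the non-renormalization theorem.

The vacuum value $\langle\Sigma\rangle=v\,{\rm diag}(2,2,2,-3,-3)$ acts on $(Q,u^c,e^c)$ in proportion to hypercharge, with eigenvalues $(-1,4,-6)\,v$. A term $\overline T(MT+m\,10)$ leaves one light state, whose overlap with $10$ is $(1+|m/M|^2)^{-1/2}$. For small overlaps this gives

$$
H_f={\rm diag}\left(\epsilon_1/C_f,\;C_f\,\epsilon_2,\;1\right),\qquad (C_Q,C_u,C_e)=(1,4,6),\qquad K=1, \tag{3}
$$

where $\epsilon_1=|M_1/\lambda_1v|$ and $\epsilon_2=|\lambda_2v/m_2|$. We call this the hypercharge model. Its expectations are

$$
\frac{y_\mu}{y_s}\sim6,\qquad \frac{y_e}{y_d}\sim\frac16,\qquad y_c\sim4\epsilon_2^2,\qquad y_u\sim\frac{\epsilon_1^2}{4},\qquad |V_{us}|\sim\frac{\epsilon_1}{\epsilon_2}.
$$

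The ratio $\epsilon_1/\epsilon_2$ can now be as large as the Cabibbo angle without making the electron or the up quark too heavy. The $\overline5$-plets are untouched, so all neutrino distributions are those of the main model of Ref. [1].

### 2.2 $SU(5)$-symmetric models

We compare with the four-parameter class

$$
H_Q=H_u=H_e={\rm diag}(\epsilon_1,\epsilon_2,1),\qquad K={\rm diag}(k,1,1),\qquad 0<k\le1. \tag{4}
$$

The three- and two-parameter models of Ref. [1] have $k=1$, and its one-parameter model has $k\simeq0.2$. The class contains every FN model with non-negative charges $(n_1,n_2,0)$ for the ten-plets and $(n_3+n_4,n_3,n_3)$ for the $\overline5$-plets. Examples are the charges of Ref. [16], with $k\simeq0.06$, and the benchmark multiplet charges of Ref. [17], with $k=0.20$ and $0.29$.

## 3 Statistical Analysis of the Flavor Parameters

We use the GUT scale central values of Ref. [1] for $\tan\beta=10$:

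$$
\begin{aligned}
(y_u,y_c,y_t)&=(2.57\times10^{-6},\ 1.37\times10^{-3},\ 0.531),\\
(y_d,y_s,y_b)&=(3.9\times10^{-5},\ 7.4\times10^{-4},\ 4.49\times10^{-2}),\\
(y_e,y_\mu,y_\tau)&=(1.63\times10^{-5},\ 3.45\times10^{-3},\ 5.89\times10^{-2}),\\
|V_{us}|&=0.2253,\qquad |V_{cb}|=0.0374,\qquad \zeta\equiv\rho+i\eta=0.159+0.350\,i .
\end{aligned} \tag{5}
$$

Here $\rho$ follows from the quoted $|V_{ub}|=|V_{us}V_{cb}\zeta|$ and $\eta$. As in Ref. [8], we neglect experimental errors against the widths of the theoretical distributions.

The likelihood $\mathcal L$ is the joint probability density, evaluated at these data, of the nine $\ln y_f^2$, the three $\ln|V_{ij}|^2$ with $i<j$, and the phase $\arg\zeta$. Ratios of likelihoods do not depend on this choice of variables.

### 3.1 The likelihood at leading order

With $\epsilon_3=1$, define the rescaled observables

$$
u_i=\Big(\frac{y_{u_i}}{H_{u,i}\,\epsilon_i}\Big)^2,\qquad d_i=\Big(\frac{y_{d_i}}{\epsilon_4\epsilon_i}\Big)^2,\qquad \ell_i=\Big(\frac{y_{e_i}}{\epsilon_4H_{e,i}}\Big)^2,
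$$

$$
a=|V_{cb}|/\epsilon_2,\qquad c=|V_{us}|\,\epsilon_2/\epsilon_1,\qquad w=ac .
$$

Throughout, $\mathcal L$ is computed from their limiting distribution for $\epsilon_1\ll\epsilon_2\ll1$. In this limit diagonalization reduces to triangular factorization [18]. Write

$$
KY_D^0=Q\,{\rm diag}(\sqrt{d_i})\,B_d,\qquad Y_U^0=TB_u .
$$

Here $Q$ is unitary, $T$ is upper triangular, and $B_{u,d}$ are lower triangular with unit diagonal. The $d_i$ in this factorization are the rescaled down quark masses, and $u_i=|T_{ii}|^2$. For $i>j$ the CKM elements are $V_{ij}=(B_uB_d^{-1})_{ij}\,\epsilon_j/\epsilon_i$. The charged leptons are treated like the down quarks. Related one-variable distributions appear in Ref. [19].

**Down quarks and leptons.** Take $K=1$, and call the $(21),(32),(31)$ entries of $B_d$ $t,x,z$. By the Bartlett decomposition [20], the $d_i$ are independent Gamma variables of shape $i$. The variables $\sqrt{d_2}\,t$, $\sqrt{d_3}\,x$ and $\sqrt{d_3}\,z$ are independent standard complex Gaussians. The density in $(\ln d_i,t,x,z)$ is therefore

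$$
\frac{d_3^5d_2^3d_1}{2\pi^3}\exp\left[-d_1-d_2(1+|t|^2)-d_3(1+|x|^2+|z|^2)\right]. \tag{6}
$$

For the leptons only the masses are needed:

$$
\mathcal L_\ell=\tfrac12\,\ell_3^3\ell_2^2\ell_1\,e^{-\ell_1-\ell_2-\ell_3}. \tag{7}
$$

**Up quarks.** Let $\mathbf b_i$ be the rows of $B_u$, and set $n_3=|\mathbf b_3|^2$ and $n_2=|\mathbf b_2\wedge\mathbf b_3|^2$. The Jacobian of $Y^0_U=TB_u$ is $u_3^2u_2$. The Gaussian integral over $T_{23}$ gives $(\pi/n_3)e^{-u_2n_2/n_3}$. That over $T_{12}$ and $T_{13}$ gives $(\pi^2/n_2)e^{-u_1/n_2}$. The density in $(\ln u_i,B_u)$ is then $\pi^{-3}u_3^3u_2^2u_1h$, with

$$
h=\frac{1}{n_3n_2}\exp\left[-u_3n_3-u_2\frac{n_2}{n_3}-\frac{u_1}{n_2}\right]. \tag{8}
$$

**Mixing.** The data fix the $(21),(32),(31)$ entries of $B_uB_d^{-1}$ to be $-c$, $-a$ and $w(1-\zeta)$, up to rephasing. With $b=t-c$ this gives

$$
n_3=1+|x-a|^2+|z-ab-w\zeta|^2,\qquad n_2=1+|b|^2+|z-xb-w\zeta|^2 .
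$$

The map $B_u\mapsto B_uB_d^{-1}$ has unit Jacobian. Passing to logarithms and integrating over the two unphysical phases gives a factor $\frac{\pi^2}{2}w^4|\zeta|^2$. Hence, for $K=1$, we have $\mathcal L=\mathcal L_q\mathcal L_\ell$ with

$$
\mathcal L_q=\frac{w^4|\zeta|^2}{4\pi}\,d_3^5d_2^3d_1\,e^{-d_1-d_2-d_3}\,u_3^3u_2^2u_1\,J, \tag{9}
$$

$$
J=\int\frac{d^2x\,d^2z\,d^2t}{\pi^3}\;e^{-d_3(|x|^2+|z|^2)-d_2|t|^2}\,h .
$$

### 3.2 Results

Table 1 compares the best fit of Ref. [1] with two points of the hypercharge model. Point II obeys $\epsilon_1=\lambda^3$ and $\epsilon_2=\lambda^2$ with $\lambda=0.13$, so it uses only two parameters.

| | Fit of Ref. [1] | Point I | Point II |
|---|---|---|---|
| $\epsilon_1$ | 0.00181 | 0.0025 | 0.002197 |
| $\epsilon_2$ | 0.0388 | 0.015 | 0.0169 |
| $\epsilon_4$ | 0.04055 | 0.032 | 0.032 |
| $d_1$ | 0.282 (25%) | 0.2377 (21%) | 0.3077 (26%) |
| $d_2$ | 0.221 (2%) | 2.377 (69%) | 1.872 (56%) |
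| $d_3$ | 1.226 (13%) | 1.969 (31%) | 1.969 (31%) |
| $\ell_1$ | 0.049 (5%) | 1.495 (78%) | 1.935 (86%) |
| $\ell_2$ | 4.808 (95%) | 1.435 (42%) | 1.130 (31%) |
| $\ell_3$ | 2.110 (35%) | 3.388 (66%) | 3.388 (66%) |
| $u_1$ | 0.615 | 2.705 | 4.536 |
| $u_2$ | 0.828 | 2.317 | 1.438 |
| $a$ | 0.964 | 2.493 | 2.213 |
| $c$ | 4.83 | 1.352 | 1.733 |

*Table 1. Rescaled data, with percentiles of the Gamma distributions in brackets. In all cases $u_3=0.2820$.*

The strange quark, muon and electron move from the tails into the bulk, and the rescaled Cabibbo angle $c$ becomes close to one. The following statement takes all 13 observables and their correlations into account.

**Theorem.** *For the data (5), the leading-order likelihood satisfies the following bounds.*

*(a) In the hypercharge model, $\mathcal L\ge2.6\times10^{-7}$ at point I and $\mathcal L\ge1.5\times10^{-7}$ at point II.*

*(b) In the class (4), for all positive $\epsilon_1,\epsilon_2,\epsilon_4$,*

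$$
\mathcal L\le\begin{cases}1.1\times10^{-9}, & k=1,\\ 5.8\times10^{-8}, & 0<k\le0.3,\\ 1.7\times10^{-7}, & 0<k\le1.\end{cases}
$$

With universal $\overline5$-plets, the gain is thus more than 230 at point I and more than 130 at point II. Point I also exceeds every lopsided model in the class, by more than a factor of 4 for $k\le0.3$. Because part (b) is uniform, it also bounds the Bayesian evidence of these models for any prior on their parameters.

Equation (2) was chosen with the data in view. For each light family, $\Sigma$ may enter the vector-like mass, the mixing mass or neither, which gives nine choices. Dividing by nine still leaves a gain above 25 over the $k=1$ models.

## 4 Analytic Bounds on the Likelihood

### 4.1 A reference Gaussian

For $\tau>0$, let $\langle\cdot\rangle$ be the average with weight

$$
\pi^{-3}\exp\left[-d_3(|x|^2+|z|^2)-d_2|t|^2-\tau n_3\right].
$$

Define

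$$
\mu=d_3+\tau,\qquad p=d_3/\mu,\qquad \nu=d_2+\tau pa^2,\qquad m=p^2w^2|\zeta|^2,
$$

$$
b_0=-c\,\frac{d_2+\tau pa^2\zeta}{\nu},\qquad \Delta=\frac{\tau p\,d_2w^2|1-\zeta|^2}{\nu},\qquad N=1+|b|^2 .
$$

Completing the squares in $x$ and $z$, and then in $b$, gives the total weight

$$
Z=\frac{e^{-\tau-\tau pa^2-\Delta}}{\mu^2\nu}.
$$

It also shows that $b$ is Gaussian with mean $b_0$ and variance $1/\nu$. At fixed $b$, the variables $x-a$ and $z-ab-w\zeta$ are independent Gaussians of variance $1/\mu$, with means $-pa$ and $-p(ab+w\zeta)$. Consequently $z-xb-w\zeta$ is Gaussian with mean $-pw\zeta$ and variance $N/\mu$.

A complex Gaussian $g$ with mean $g_0$ and variance $\sigma$ satisfies, for $s\ge0$,

$$
\langle e^{-s|g|^2}\rangle=\frac{e^{-s|g_0|^2/(1+s\sigma)}}{1+s\sigma}\le\frac{1}{1+s(\sigma+|g_0|^2)}. \tag{10}
$$

Writing $\langle\cdot\rangle_b$ for the average at fixed $b$, we obtain

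$$
\langle e^{-sn_2}\rangle_b\le\frac{e^{-sN}}{1+sW},\qquad W=m+N/\mu. \tag{11}
$$

### 4.2 Lower bound for the hypercharge model

Choose $\tau=u_3$. Jensen's inequality and the concavity of the logarithm give

$$
J\ge\frac{Z}{\langle n_3\rangle\langle n_2\rangle}\exp\left[-u_2\Big\langle\frac{n_2}{n_3}\Big\rangle-u_1\Big\langle\frac1{n_2}\Big\rangle\right]. \tag{12}
$$

With $\bar N=\langle N\rangle=1+|b_0|^2+1/\nu$, the first two averages are

$$
\langle n_3\rangle=1+\frac2\mu+p^2\Big(a^2+\frac{a^2}{\nu}+|ab_0+w\zeta|^2\Big),\qquad \langle n_2\rangle=\Big(1+\frac1\mu\Big)\bar N+m. \tag{13}
$$

The ratio $n_2/n_3$ is the minimum over $\alpha$ of $|\mathbf b_2-\alpha\mathbf b_3|^2$. Averaging first and minimizing afterwards gives

$$
\Big\langle\frac{n_2}{n_3}\Big\rangle\le\bar N-\frac{p^2\,|a\bar N+w\zeta^*b_0|^2}{\langle n_3\rangle}. \tag{14}
$$

For the last average, write $1/n_2=\int_0^\infty e^{-sn_2}ds$. Apply Eq. (11) with $W\ge A_2\equiv m+1/\mu$, and then Eq. (10) to $b$. With $A_1=\bar N-1$,

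$$
\Big\langle\frac1{n_2}\Big\rangle\le\int_0^\infty\frac{e^{-s}\,ds}{(1+sA_1)(1+sA_2)}=\frac{\mathcal E(1/A_2)-\mathcal E(1/A_1)}{A_2-A_1}. \tag{15}
$$

Here $\mathcal E(X)=e^XE_1(X)$, and $E_1$ is the exponential integral. Appendix A evaluates these expressions at points I and II, which proves part (a).

### 4.3 Upper bound for universal $\overline5$-plets

We use repeatedly the elementary inequality

$$
e^{-X}\le\Big(\frac{q}{eX}\Big)^q\qquad(X,q>0). \tag{16}
$$

Choose $\tau=u_3/2$. In Eq. (8), apply (16) with $q=2$ to $X=u_2n_2/n_3$ and with $q=1$ to $X=\tau n_3$, and drop $e^{-u_1/n_2}$. This gives

$$
J\le\frac{4Z}{e^3\tau u_2^2}\,\langle n_2^{-3}\rangle. \tag{17}
$$

We first average at fixed $b$. From Eq. (11),

$$
\langle n_2^{-3}\rangle_b\le\frac12\int_0^\infty s\,e^{-sN}\frac{s}{1+sW}\,ds\le\frac{1}{N^2(N+2W)}\le\frac{N^{-5/2}}{\sqrt{8m(1+2/\mu)}}. \tag{18}
$$

The second step is Jensen's inequality for the concave function $s/(1+sW)$, under the density $N^2se^{-sN}$ of mean $2/N$. The third applies the arithmetic–geometric mean inequality to $N+2W=(1+2/\mu)N+2m$.

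We next average over $b$. Let $M=\nu|b_0|^2$. The equality in (10), followed by (16) with $q=2$, gives

$$
\langle N^{-5/2}\rangle=\int_0^\infty\frac{s^{3/2}e^{-s}}{\Gamma(5/2)}\,\frac{\nu\,e^{-Ms/(\nu+s)}}{\nu+s}\,ds\le\frac{8\nu(1+2\nu)}{3e^2M^2}\le\frac{16\,\nu\,e^{\nu-5/2}}{3M^2}. \tag{19}
$$

The last step uses $1+2\nu\le2e^{\nu-1/2}$.

With $r=d_2/(\tau pa^2)$ we have

$$
M=d_2c^2\,\frac{|r+\zeta|^2}{r(r+1)}\ge0.72\,d_2c^2,\qquad \Delta=\frac{d_2c^2|1-\zeta|^2}{1+r}. \tag{20}
$$

The inequality holds because $0.28\,r^2-0.402\,r+0.1477$ has negative discriminant.

Now insert Eqs. (17)–(19) in Eq. (9). The factors of $u_2$ cancel, and so does $e^\nu$ against $e^{-d_2-\tau pa^2}$. The result is

$$
\mathcal L_q\le\frac{32\,|\zeta|\,u_3^2\,e^{-\tau}}{3\pi\sqrt8\,e^{11/2}}\;\frac{w^3u_1\,d_3^4d_2^3d_1\,e^{-d_3-d_1-\Delta}}{M^2\sqrt{\mu(\mu+2)}}. \tag{21}
$$

This bound is elementary and can be maximized over all three parameters. For the symmetric model with $k=1$, Appendix B gives

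$$
S_0\equiv\sup\mathcal L\le1.1\times10^{-9},\qquad S_1\equiv\sup\frac{e^{\ell_1}\mathcal L}{\prod_id_i\ell_i}\le3.6\times10^{-8}. \tag{22}
$$

The first inequality is the $k=1$ case of part (b). The second controls the lopsided models.

### 4.4 Upper bound for lopsided $\overline5$-plets

Let $\chi=k^{-2}-1$. The density of $A=KY_D^0$ is that for $k=1$, multiplied by $k^{-6}\exp(-\chi\sum_j|A_{1j}|^2)$. Write $A=QR$ with $R={\rm diag}(\sqrt{d_i})B_d$, and integrate over $Q$. The density (6) is then multiplied by

$$
k^{-6}\,\mathbb E_v\,e^{-\chi\xi},\qquad \xi=v^\dagger RR^\dagger v,
$$

where $v$ is uniform on the unit sphere of $\mathbb C^3$.

A Gaussian integral in polar coordinates gives $\mathbb E_v\,\xi^{-3}=1/\det(RR^\dagger)=1/(d_1d_2d_3)$. By (16) and Jensen's inequality, the multiplier is at most

$$
k^{-6}\Big(\frac{q}{e\chi}\Big)^q(d_1d_2d_3)^{-q/3}\qquad(0<q\le3). \tag{23}
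$$

It is also at most $k^{-6}$. Both bounds are independent of $B_d$, so they can be taken outside $J$. They hold for the leptons as well, with $\ell_i$ in place of $d_i$.

For the leptons a sharper bound is available. Given the last two columns of $K(Y_L^0)^T$, the variable $\ell_1$ is exponential, so the density of $\ln\ell_1$ is at most $1/e$. For those two columns the multiplier is $k^{-4}\mathbb E_ve^{-\chi v^\dagger Sv}$, where $S$ has rank two and its nonzero eigenvalues have product $\ell_2\ell_3$. In the eigenbasis of $S$, the pair $(|v_1|^2,|v_2|^2)$ has density 2 on a triangle. Extending the triangle to the quadrant bounds the average by $2/(\chi^2\ell_2\ell_3)$. Hence

$$
\mathcal L_\ell\le\frac{\ell_3^2\ell_2\,e^{-\ell_2-\ell_3}}{e\,(1-k^2)^2}. \tag{24}
$$

Three ranges of $k$ complete the proof.

1. For $k^2\le1/4$, use (23) with $q=3$ for the quarks and (24) for the leptons. Then $\mathcal L\le54e^{-4}(1-k^2)^{-5}S_1$. This is below $5.8\times10^{-8}$ for $k\le0.3$, and below $1.6\times10^{-7}$ throughout the range.
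2. For $1/4\le k^2\le3/4$, use (23) with $q=3/2$ in both sectors. Then $\mathcal L\le(3/2e)^3\,[k^2(1-k^2)]^{-3}\sqrt{S_0S_1}<1.7\times10^{-7}$.
3. For $k^2\ge3/4$, we have $\mathcal L\le k^{-12}S_0<7\times10^{-9}$. ∎

## 5 Conclusion

We have shown that the offsets of the anarchy-with-hierarchy model have a common cure within its own field content. The adjoint enters the mixing of the first two families in opposite ways. This allows a large Cabibbo angle and separates the muon from the strange quark, while the electron and the up quark stay light. With the same three parameters and the same neutrino predictions, the likelihood rises by more than a factor of 200. It also exceeds that of every model in the lopsided class (4), although the margin proved there is much smaller.

The theorem has a definite scope. It holds at leading order in the hierarchy. The neglected terms are quadratic in small angles and hierarchy ratios, about 5% for the Cabibbo angle, and we have not bounded their effect on $\mathcal L$. The theorem concerns the 13 charged fermion observables at $\tan\beta=10$; neutrino data can separately favor $k<1$ [7]. It does not cover models that distinguish $\overline5_2$ from $\overline5_3$, or models with freely adjustable or random $SU(5)$ breaking in the suppression factors.

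## Appendix A: Evaluation of the lower bound

The entries below follow from Table 1 and Eqs. (7), (9) and (12)–(15). At both points $\mu=2.251$ and $p=0.8747$.

| | Point I | Point II |
|---|---|---|
| $\nu$ | 3.910 | 3.080 |
| $-b_0$ | $0.906+0.186i$ | $1.162+0.238i$ |
| $\Delta$ | 1.413 | 1.830 |
| $\ln Z$ | $-6.215$ | $-6.067$ |
| $\bar N$ | 2.111 | 2.730 |
| $m$ | 1.285 | 1.663 |
| $\langle n_3\rangle$ | 10.527 | 10.303 |
| $\langle n_2\rangle$ | 4.333 | 5.607 |
| $\mathcal E(1/A_1)$ | 0.6399 | 0.8469 |
| $\mathcal E(1/A_2)$ | 0.8465 | 0.9514 |
| Upper bound on $\langle n_2/n_3\rangle$ | 0.532 | 0.715 |
| Upper bound on $\langle1/n_2\rangle$ | 0.335 | 0.277 |
| Lower bound on $\ln J$ | $-12.18$ | $-12.41$ |
| $\mathcal L_q/J$ | 0.4768 | 0.5045 |
| $\mathcal L_\ell$ | 0.1080 | 0.0757 |
| Lower bound on $\mathcal L$ | $2.6\times10^{-7}$ | $1.5\times10^{-7}$ |

## Appendix B: Maximization of the upper bound

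In the symmetric model we trade $(\epsilon_4,\epsilon_2,\epsilon_1)$ for the positive variables $(d_3,\ell_2,d_1)$. The data (5) give $\tau=0.14098$ and

$$
\begin{aligned}
&\ell_3=1.7208\,d_3, && d_2=0.046007\,\ell_2, && \ell_1=0.17468\,d_1, && r=1.3774\,\mu,\\
&d_2c^2=18.275\,d_1, && w^2=94.109\,d_1/d_3, && u_1=11.604\,(d_1/d_3)^2 .
\end{aligned}
$$

Equations (20) and (21) become

$$
\mathcal L_q\le7.968\times10^{-3}\;\frac{d_3^{1/2}d_2^3d_1^{5/2}}{\sqrt{\mu(\mu+2)}}\,\exp\left[-d_3-d_1\Big(1+\frac{15.164}{1+r}\Big)\right].
$$

Multiply by Eq. (7), and for $S_1$ also by $e^{\ell_1}/\prod_id_i\ell_i$. The dependence on $\ell_2$ and $d_1$ is then $\ell_2^{\,j}e^{-\ell_2}\,d_1^{\,n}e^{-\Lambda d_1}$, where

$$
\Lambda=\Lambda_0+\frac{15.164}{1+1.3774\,\mu}.
$$

The constants $j$, $n$ and $\Lambda_0$ are listed below. Maximizing over $\ell_2$ and $d_1$ with Eq. (16) leaves a constant $P$ times

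$$
F(d_3)=\frac{(d_3/\Lambda)^n\,e^{-2.7208\,d_3}}{\sqrt{\mu(\mu+2)}},\qquad \mu=d_3+\tau .
$$

The function $\ln F$ is concave. Indeed, $1/\Lambda$ is positive and concave in $d_3$, and $n\ln d_3-\frac12\ln[\mu(\mu+2)]$ is concave for $n\ge1$. Suppose the slope of $\ln F$ changes sign between $d_*$ and $d_*+0.01$. Then $\ln F$ nowhere exceeds $\ln F(d_*)$ by more than $0.01$ times the slope at $d_*$.

| | $S_0$ | $S_1$ |
|---|---|---|
| $(j,n,\Lambda_0)$ | $(5,\ 7/2,\ 1.17468)$ | $(3,\ 3/2,\ 1)$ |
| $P$ | $1.762\times10^{-5}$ | $1.376\times10^{-5}$ |
| $d_*$ | 1.70 | 0.55 |
| Slope at $d_*$ | $+0.007$ | $+0.035$ |
| Slope at $d_*+0.01$ | $-0.009$ | $-0.010$ |
| $F(d_*)$ | $6.193\times10^{-5}$ | $2.579\times10^{-3}$ |
| Upper bound on $PF$ | $1.1\times10^{-9}$ | $3.6\times10^{-8}$ |

This proves Eq. (22).
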